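\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}

\title{NON-ISOTRIVIAL TOWERS OF SIMPLE TORI OF ARBITRARY HEIGHT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Campana proved in [C06] that a sufficiently general complex torus cannot vary in a family whose total space is compact K\"ahler. We show that, without the K\"ahler hypothesis, such tori can vary over any complex torus, with everywhere injective Kodaira--Spencer map. The phenomenon can also be iterated indefinitely. We construct an infinite tower of compact complex manifolds in which every step is a family of tori, almost all simple, varying along the fibres of the step below. The manifolds of this tower have no other fibrations. Consequently the number of fibrations needed to break a compact complex manifold into K\"ahler or simple pieces is unbounded, even up to finite covers. The construction uses unipotent monodromy and closed holomorphic $1$-forms with dense periods.

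We first fix the terminology.

\subsection{Fibrations and covering families.}

Manifolds are connected, and a subvariety is an irreducible compact analytic subset. \emph{Generic} means outside a proper analytic subset. \emph{Almost all} means outside a set of Lebesgue measure zero.

A \emph{fibration} is a surjective holomorphic map with connected fibres between compact complex manifolds, which need not be K\"ahler. It is \emph{smooth} if it is a submersion, and \emph{isotrivial} if its generic fibres are all isomorphic. The algebraic dimension of $X$ is written $a(X)$. The class $\mathcal C$ consists of the meromorphic images of compact K\"ahler manifolds. Its members are bimeromorphic to compact K\"ahler manifolds [V89].

A \emph{covering family} of $X$ is a subvariety $Z\subset W\times X$, with $W$ compact and irreducible, which maps onto both factors and whose generic fibre $Z_w$ over $W$ is irreducible. The compactness of $W$ is part of the definition.

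\subsection{Simple manifolds and Hodge generic tori.}

Let $\dim X\geq 2$. We call $X$ \emph{simple} if the generic member of every covering family is a point or $X$. We call it \emph{strictly simple} if its only subvarieties are its points and itself.

Let $T=V/L$ be a complex torus of dimension $n\geq 2$, where $V=L\otimes\bR$ has the complex structure $J$. We call $T$ \emph{Hodge generic} if $J$ lies in no proper Lie subalgebra of $\mathfrak{sl}(V)$ defined over $\bQ$.

The stabiliser in $\mathfrak{sl}(V)$ of a rational Hodge substructure of $\wedge^jV^*$ is a rational subalgebra containing $J$, and $\wedge^jV^*$ is an irreducible $\mathfrak{sl}(V)$-module. So all the Hodge structures $H^j(T,\bQ)$ of a Hodge generic torus are irreducible. Such a torus has no non-zero Hodge class in degrees $0<j<2n$. It is therefore strictly simple and not projective. It is also irreducible in weight $2$ in the sense of [C06].

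\subsection{The main results.}

\begin{theorem}\label{base}
Let $B$ be any complex torus, of dimension $g\geq 1$. There is a smooth fibration $f:X\to B$ in complex tori of dimension $5g+2$, with $K_X$ trivial, such that:

1. The Kodaira--Spencer map of $f$ is injective at every point.

2. Almost all fibres are Hodge generic.

3. Each fibre is isogenous to at most countably many others.
\end{theorem}

\begin{theorem}\label{tower}
There is an infinite sequence of smooth fibrations
$$\cdots\longrightarrow X_d\stackrel{f_d}{\longrightarrow}X_{d-1}\longrightarrow\cdots\longrightarrow X_1\stackrel{f_1}{\longrightarrow}X_0=\{\mathrm{point}\}$$
in complex tori of dimension $9$, with every $K_{X_d}$ trivial, such that:

1. Almost all fibres of $f_d$ are Hodge generic.

2. Let $d\geq 2$, and let $T'$ be any fibre of $f_{d-1}$. For almost all $(b,b')\in T'\times T'$, the tori $f_d^{-1}(b)$ and $f_d^{-1}(b')$ are Hodge generic and not isogenous, and no proper subvariety of their product maps onto both factors.

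3. For every covering family of $X_d$ there is $j\leq d$ such that its generic member is a fibre of $X_d\to X_j$. In particular $a(X_d)=0$.

4. If $j\leq d-2$, no fibre of $X_d\to X_j$ is simple or belongs to $\mathcal C$.
\end{theorem}

\begin{corollary}\label{length}
Let $Y_m\to Y_{m-1}\to\dots\to Y_0=\{\mathrm{point}\}$ be fibrations, with $Y_m$ generically finite over $X_d$. Suppose that, at each step, almost every fibre is simple or belongs to $\mathcal C$. Then $m\geq d$.
\end{corollary}

The proofs occupy \S\S\ref{products}--\ref{covering}.

\begin{remark}
In Theorem \ref{base} one may blow up the $2$-torsion points of the fibres and divide by $-1$. This gives a non-isotrivial smooth family of Kummer manifolds over any torus. Almost all of them are simple, and all are simply connected.
\end{remark}

\subsection{Motivation: the number of fibrations.}

Campana asks in [C06] whether a fibration of a compact K\"ahler manifold with simple fibres must be isotrivial. His purpose is to bound, independently of the dimension, the number of fibrations that the classification requires. In [C26] he obtains a decomposition by four fibrations, under a conjecture which includes the following statement: in the class $\mathcal C$, simple fibres do not vary over a base of algebraic dimension zero. The hyperk\"ahler case of that statement goes back to [C89].

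Pillay's version of the question is whether the theory of compact K\"ahler manifolds is non-multidimensional. The theory of all compact complex manifolds is known to be multidimensional, because simple tori and K3 surfaces vary over $\mathbb P^1$ in twistor families ([Bl56]; see also [U75], [PS02], [C06]). Over simply connected compact bases, D\'eev [D15] bounds the number of parameters of families of hyperk\"ahler manifolds and of tori.

The twistor examples have an algebraic base, so they exhibit only one level of variation. They leave room for two weaker statements about compact complex manifolds: that the parameters of a family of simple manifolds are always algebraic, and that there are only boundedly many levels. Theorem \ref{base}, with $B$ simple, refutes the first. Theorem \ref{tower} refutes the second. In model-theoretic language, it gives an infinite chain of minimal types, each orthogonal to the base of the preceding one. This is the configuration which defines infinite depth. No model theory is used below.

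\begin{remark}
By the theorem of [C06], our total spaces are not K\"ahler, apart from $X_0$ and $X_1$. We therefore do not settle the K\"ahler question itself. What we show is that neither its conclusion over bases of algebraic dimension zero, nor the bound it was meant to provide, extends to compact complex manifolds. This remains so when the canonical bundle is trivial and every fibre at every step is K\"ahler.
\end{remark}

Two ideas are borrowed. It is known that an invariant complex structure on a nilmanifold need not be compatible with its natural rational filtrations (see [R09]). Here this freedom is what allows simple fibres to coexist with unipotent monodromy. The use of the several embeddings of a number field in \S\ref{construction} is in the spirit of the Inoue surfaces and of [OT05].

\section{Subvarieties of products of simple tori.}\label{products}

We use the following theorem of Ueno ([U75], Theorem 10.9). Every subvariety $Y$ of a complex torus is invariant under a subtorus $T'$ such that $Y/T'$ is projective. Its two consequences below are standard.

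\begin{lemma}\label{product}
Let $T_1,\dots,T_m$ be strictly simple tori, pairwise non-isogenous. A subvariety $Y\subset T_1\times\dots\times T_m$ which maps onto each factor is the whole product.
\end{lemma}

{\bf Proof:} Translate $Y$ so that it contains the origin. The projective variety $Y/T'$ generates an abelian variety, which is a subquotient of the product. Up to isogeny, the simple factors of such a subquotient are among the $T_i$, and these are not projective. So $Y/T'$ is a point, and $Y$ is a subtorus. Every $T_i$ is a simple factor of $Y$. Hence $\dim Y\geq\sum\dim T_i$. \hfill$\square$

\begin{corollary}\label{finite}
Let $W$ be an irreducible compact complex space. Consider the strictly simple tori $T$ for which some irreducible compact space, generically finite over $W$, maps onto $T$. They form finitely many isogeny classes.
\end{corollary}

{\bf Proof:} Let $W_i\to T_i$, $1\leq i\leq m$, be such maps, with the $T_i$ pairwise non-isogenous. An irreducible component of $W_1\times_W\dots\times_WW_m$ dominating $W$ has dimension $\dim W$ and maps onto each $W_i$. By Lemma \ref{product} it maps onto $\prod T_i$. So $2m\leq\dim W$. \hfill$\square$

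\section{A criterion for Hodge genericity.}\label{criterion}

We describe a complex structure $J$ on a real vector space $V$ by its $(-i)$-eigenspace $F\subset V_\bC$. Thus $F\oplus\overline F=V_\bC$, and $(V,J)\cong V_\bC/F$. We write $J=J_F$.

Let $L_1,L_2$ be lattices of positive even ranks $v_1,v_2$, and put $V_j=L_j\otimes\bR$. Let $A\subset V_{1,\bC}$ and $C\subset V_{2,\bC}$ be complex subspaces, of dimensions $a$ and $c$, such that:

\medskip

(i) $A\cap\overline A=0$ and $C+\overline C=V_{2,\bC}$.

(ii) The real subspace $A_\bR:=(A+\overline A)\cap V_1$ contains no non-zero rational vector.

(iii) The real subspace $C_\bR:=C\cap\overline C\cap V_2$ lies in no proper rational subspace of $V_2$.

\medskip

Let $L_0$ be a lattice of even rank $v_0\geq 2$, with
\begin{equation}\label{size}
v_0\geq|2a+2c-v_1-v_2|.
\end{equation}
Put $V_0=L_0\otimes\bR$, $L=L_0\oplus L_1\oplus L_2$, $V=L\otimes\bR$ and $2n=\dim V$. Let $\mathrm{pr}_2$ be the projection to $V_2$.

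\begin{proposition}\label{generic}
There is a complex structure $F\subset V_\bC$ such that
$$F\cap V_{1,\bC}=A,\qquad \mathrm{pr}_2(F)=C,$$
and such that the torus $V_\bC/(F+L)$ is Hodge generic.
\end{proposition}

{\bf Proof:} Put $\widehat C=V_{0,\bC}\oplus V_{1,\bC}\oplus C$. Let $\mathcal F$ be the set of complex structures $F$ with $A\subset F\subset\widehat C$. It is an open subset of the Grassmannian of $(n-a)$-planes in $\widehat C/A$.

\medskip

$\bullet$ \emph{The set $\mathcal F$ is not empty.} By (i), $A$ defines a complex structure on $A_\bR$. Since $v_1$ is even, it extends to a complex structure $F_1\supset A$ on $V_1$. The same argument, applied to the annihilator of $C$, gives a complex structure $F_2\subset C$ on $V_2$. Let $J'$ be the complex structure $F'=F_1\oplus F_2$ on $V':=V_1\oplus V_2$.

Let $\mathcal J$ be the connected set of complex structures on $V_0$ inducing a fixed orientation. The structures $F_0\oplus F'$, with $F_0\in\mathcal J$, all lie in one connected component $\mathcal F^0$ of $\mathcal F$.

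\medskip

$\bullet$ \emph{A rational Lie subalgebra $\mathfrak h\subset\mathfrak{sl}(V)$ containing $J_F$ for every $F\in\mathcal F^0$ equals $\mathfrak{sl}(V)$.}

The subspaces $A_\bR$ and $U:=V_1\oplus C_\bR$ of $V'$ are stable under $J'$, because $A\subset F_1$ and $F_2\subset C$. Let $\varphi:V_0\to U$ be real linear, extended by zero on $V'$. The automorphisms $1+s\varphi$, $s\in\bR$, preserve $A$ and $\widehat C$. Hence they preserve $\mathcal F^0$. For $J=J_0\oplus J'$ with $J_0\in\mathcal J$, the algebra $\mathfrak h$ therefore contains
$$(1+\varphi)J(1-\varphi)-J=\varphi J_0-J'\varphi.$$
As $\varphi$ varies, these are all the antilinear maps $(V_0,J_0)\to(U,J')$.

In $\mathrm{Hom}_\bR(V_0,U)=V_{0,\bC}^*\otimes_\bC U$, the antilinear maps form the subspace $(V_0^*)^{0,1}\otimes_\bC U$. As $J_0$ runs through $\mathcal J$, the spaces $(V_0^*)^{0,1}$ span $V_{0,\bC}^*$, since their span is stable under $SL(V_0)$. Thus $\mathfrak h\supset\mathrm{Hom}_\bR(V_0,U)$. The subspace
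$$\{x\in V':\ x\otimes V_0^*\subset\mathfrak h\}$$
is rational and contains $U$. By (iii) it is $V'$. So $\mathfrak h\supset\mathrm{Hom}(V_0,V')$.

Next let $\psi:V'\to V_0$ vanish on $A_\bR$, and extend it by zero on $V_0$. Again $1+s\psi$ preserves $A$ and $\widehat C$. The same computation, after transposition, gives $\mathfrak h\supset\mathrm{Hom}_\bR(V'/A_\bR,V_0)$. The subspace
$$\{\xi\in V'^*:\ V_0\otimes\xi\subset\mathfrak h\}$$
is rational, and its annihilator lies in $A_\bR$. By (ii) this annihilator is zero. So $\mathfrak h\supset\mathrm{Hom}(V',V_0)$. The two off-diagonal blocks generate $\mathfrak{sl}(V)$, which proves the claim.

\medskip

$\bullet$ \emph{Conclusion.} For each of the countably many proper rational subalgebras $\mathfrak h$, the condition $J_F\in\mathfrak h$ defines a proper real analytic subset of $\mathcal F^0$. So almost every $F\in\mathcal F^0$ gives a Hodge generic torus.

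Inequality (\ref{size}) means that $c\leq n-a\leq c+v_0$. The subspace $V_{1,\bC}/A$ has codimension $c+v_0$ in $\widehat C/A$. Hence a generic $(n-a)$-plane meets it only in $0$, and maps onto $C$. Almost every $F\in\mathcal F^0$ therefore has all the required properties. \hfill$\square$

\section{Families attached to closed $1$-forms.}\label{families}

Let $H$ be a lattice, and let $p:H_\bR\to\bC^r$ be a surjective real linear map. We also write $p$ for its complex linear extension to $H_\bC$, and we let $K\subset H_\bC$ be the kernel of this extension.

\begin{definition}\label{datum}
A \emph{datum} for $(H,p)$ consists of $L_0,L_1,L_2,A,C$ as in \S\ref{criterion}, together with a homomorphism $N:H\to\mathrm{Hom}(L_2,L_1)$ such that, for $h\in H_\bC$,
$$N(h)C\subset A\iff h\in K.\leqno{\rm (iv)}$$
\end{definition}

Fix a datum, and choose $F$ by Proposition \ref{generic}. Extend $N(h)$ by zero on $V_0\oplus V_1$. Then $N(h)N(h')=0$, so $u(h):=1+N(h)$ defines a unipotent representation of $H_\bC$ on $V_\bC$. The subgroup $H$ preserves $L$.

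We have $N(h)F=N(h)C\subset V_{1,\bC}$ and $F\cap V_{1,\bC}=A$. So (iv) gives
\begin{equation}\label{stab}
u(h)F=F\iff N(h)F\subset F\iff h\in K.
\end{equation}
For $t\in\bC^r$ we may thus define $F_t:=u(h)F$, where $h\in H_\bC$ is any element with $p(h)=t$. Choosing $h$ complex linearly in $t$, we see that $F_t$ is holomorphic in $t$. Choosing $h$ real, we see that $F_t\oplus\overline{F_t}=V_\bC$. We obtain a holomorphic family of complex tori
$$\mathcal T\to\bC^r,\qquad T_t:=V_\bC/(F_t+L).$$
The group $H$ acts on it by $(t,x)\mapsto(t+p(h),u(h)x)$.

\begin{proposition}\label{model}
1. The Kodaira--Spencer map of $\mathcal T$ is everywhere injective.

2. $T_t$ is Hodge generic for $t=0$ and for almost all $t$.

3. For each $t$, there are at most countably many $t'$ with $T_{t'}$ isogenous to $T_t$.

4. $\mathcal T$ has an $H$-invariant relative holomorphic volume form without zeros.
\end{proposition}

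{\bf Proof:} The Kodaira--Spencer map of a family of tori is the differential of $t\mapsto F_t$. It sends $p(h)$ to the map $F_t\to V_\bC/F_t$ induced by $N(h)$. The $u(h')$ commute with $N(h)$. So by (\ref{stab}) this map vanishes only if $p(h)=0$. This proves 1.

For a proper rational subalgebra $\mathfrak h$, the set $\{t:\ J_{F_t}\in\mathfrak h\}$ is real analytic and does not contain $0$. It therefore has measure zero, which proves 2.

An isogeny from $T_t$ to $T_{t'}$ gives an element of the countable group $GL(L_\bQ)$ sending $F_t$ to $F_{t'}$. By (\ref{stab}), the map $t\mapsto F_t$ is injective. This proves 3.

Let $s:\bC^r\to H_\bC$ be a complex linear section of $p$. The maps $u(s(t))$ identify $V_\bC/F$ with $V_\bC/F_t$, holomorphically in $t$. In this trivialisation, $h\in H$ acts on $V_\bC/F$ by $u(h-s(p(h)))$. This map is unipotent, so it preserves a constant volume form. This proves 4. \hfill$\square$

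\medskip

Now let $B$ be a compact complex manifold with universal cover $\widetilde B$. Suppose given a homomorphism $\rho:\pi_1(B)\to H$ and a holomorphic map $z:\widetilde B\to\bC^r$ such that
\begin{equation}\label{equiv}
z(\gamma x)=z(x)+p(\rho(\gamma)).
\end{equation}
The group $\pi_1(B)$ then acts freely and properly on $z^*\mathcal T$, and
\begin{equation}\label{quot}
X:=\pi_1(B)\backslash z^*\mathcal T\longrightarrow B
\end{equation}
is a smooth fibration. Its fibre over the image of $x\in\widetilde B$ is $T_{z(x)}$. By \ref{model}.4, $K_{X/B}$ is trivial.

\medskip

{\bf Proof of Theorem \ref{base}:} Write $B=\bC^g/H$, and let $p:H_\bR\to\bC^g$ be the natural isomorphism. Then $H_\bC=K\oplus\overline K$. For $\lambda=(\lambda_1,\dots,\lambda_4)\in\bC^4\setminus\{0\}$, put
$$L_2=\bZ^4,\qquad L_1=H\otimes L_2,\qquad N(h)x=h\otimes x,$$
$$C=\Big\{x\in\bC^4:\ \sum\lambda_jx_j=0\Big\},\qquad A=K\otimes C.$$
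Condition (iv) is clear, and so is $A\cap\overline A=0$.

For almost all $\lambda$, the vectors $\mathrm{Re}\,\lambda$ and $\mathrm{Im}\,\lambda$ span a real plane containing no non-zero rational vector. This plane is the annihilator of $C_\bR$. So (i) and (iii) hold.

For (ii), let $h^K$ denote the component in $K$ of $h\in H_\bC$. It is non-zero if $h$ is real and non-zero. Let $(e_j)$ be the standard basis of $L_2$. If a non-zero rational vector $\sum h_j\otimes e_j$ lies in $A+\overline A$, then $\sum\lambda_jh_j^K=0$. This confines $\lambda$ to one of countably many proper subspaces. So (ii) also holds for almost all $\lambda$.

Here $a=3g$, $c=3$, $v_1=8g$ and $v_2=4$. Thus $v_0=2g$ satisfies (\ref{size}), and $n=5g+2$. Apply (\ref{quot}) with $\rho$ and $z$ the identity maps. The assertions follow from Proposition \ref{model}. \hfill$\square$

\medskip

We can now say exactly which K\"ahler manifolds of algebraic dimension zero carry such families.

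\begin{corollary}
Let $B$ be a compact K\"ahler manifold with $a(B)=0$. The following are equivalent:

1. Some finite \'etale cover of $B$ has $b_1>0$.

2. Some finite \'etale cover of $B$ is the base of a non-isotrivial smooth fibration in complex tori.

In this case, almost all the fibres can be taken Hodge generic.
\end{corollary}

{\bf Proof:} The Albanese map of a manifold of algebraic dimension zero is surjective ([U75], \S13). If 1 holds, pull back the family of Theorem \ref{base} by the Albanese map of the cover.

Conversely, every linear representation of the fundamental group of a compact K\"ahler manifold of algebraic dimension zero has virtually abelian image [CCE15]. If 1 fails, the monodromy of a family as in 2 is therefore finite. On a further finite cover, the period map is a holomorphic map to a Grassmannian. It is constant because the algebraic dimension is zero. \hfill$\square$

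\section{Construction of the tower.}\label{construction}

The total space in Theorem \ref{base} is not a torus, so that theorem cannot be applied a second time. We shall instead find a datum which takes as input a single closed $1$-form, and whose total space carries a new $1$-form with the same group of periods.

Let $\zeta=e^{2\pi i/5}$, $E=\bQ(\zeta)$ and $O=\bZ[\zeta]$. For $1\leq k\leq 4$, let $\iota_k:E\to\bC$ be the embedding $\zeta\mapsto\zeta^k$. Each $\iota_k$ maps $O$ bijectively onto $\bZ[\zeta]\subset\bC$.

Take $H=O$, $r=1$ and $p=\iota_1$. The embeddings identify $H_\bC$ with $\bC^4$, and $K$ with the subspace where the first coordinate vanishes. Take $L_1=L_2=O^2$, and let $N(h)$ be multiplication by $h$. Then
$$V_{1,\bC}=V_{2,\bC}=U_1\oplus U_2\oplus U_3\oplus U_4,$$
where $U_k=\bC^2$ corresponds to $\iota_k$. Complex conjugation exchanges $U_k$ and $U_{5-k}$. Let $\ell\subset U_4$ be the line spanned by $(1,\sqrt2)$, so that $\overline\ell\subset U_1$. Put
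$$A=U_3\oplus\ell,\qquad C=U_1\oplus U_3\oplus\ell,\qquad L_0=\bZ^2.$$

\begin{lemma}
This is a datum for $(O,\iota_1)$, with $n=9$.
\end{lemma}

{\bf Proof:} We have $\overline A=\overline\ell\oplus U_2$ and $\overline C=\overline\ell\oplus U_2\oplus U_4$. This gives (i), and also $C\cap\overline C=\overline\ell\oplus\ell$.

A rational vector $x\in E^2$ lying in $A+\overline A$ satisfies $\iota_4(x_2)=\sqrt2\,\iota_4(x_1)$. Since $\sqrt2\notin\bQ(\zeta)$, it is zero. This is (ii).

A rational linear form on $E^2$ can be written $x\mapsto\mathrm{Tr}_{E/\bQ}(y_1x_1+y_2x_2)$. If it vanishes on $\ell$, then $\iota_4(y_1)+\sqrt2\,\iota_4(y_2)=0$, so $y=0$. This is (iii).

If $h\in K$, then $N(h)$ kills $U_1$, and $N(h)C\subset A$. Otherwise $N(h)C\supset U_1$, which is not contained in $A$. This is (iv).

Finally $a=3$, $c=5$ and $v_1=v_2=8$. So (\ref{size}) holds with $v_0=2$, and $2n=18$. \hfill$\square$

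\medskip

From now on, $\mathcal T\to\bC$ is the family attached to this datum.

\begin{proposition}\label{step}
Let $B$ be a compact complex manifold with a closed holomorphic $1$-form $\theta$ whose periods lie in $\bZ[\zeta]$. Let $z:\widetilde B\to\bC$ be a primitive of $\theta$. There is a smooth fibration $f:X\to B$, with $K_{X/B}$ trivial, such that:

1. The fibre over the image of $x\in\widetilde B$ is $T_{z(x)}$.

2. $X$ carries a closed holomorphic $1$-form $\theta'$, with periods in $\bZ[\zeta]$, whose restriction to every fibre of $f$ is non-zero.
\end{proposition}

{\bf Proof:} The periods of $\theta$ define a homomorphism $\rho:\pi_1(B)\to O$ satisfying (\ref{equiv}). Let $X$ be given by (\ref{quot}). It is the quotient by $L\rtimes\pi_1(B)$ of the holomorphic vector bundle on $\widetilde B$ with fibres $V_\bC/F_{z(x)}$.

Let $\lambda$ be the linear form on $V_\bC$ obtained by projecting to $V_{2,\bC}$, then to $U_2$, and taking the first coordinate. For every $t$ we have $\mathrm{pr}_2(F_t)=C$, and $C$ has no component in $U_2$. So $\lambda$ vanishes on $F_t$, and defines a holomorphic function on the vector bundle. This function is linear and non-zero on each fibre.

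It is invariant under $\pi_1(B)$, because $\mathrm{pr}_2\circ u(h)=\mathrm{pr}_2$. Translation by an element of $L$ changes it by a constant in $\iota_2(O)=\bZ[\zeta]$. Hence $\theta':=d\lambda$ descends to $X$ and has the required properties. \hfill$\square$

\medskip

Start with $X_0$ a point, $\theta_0=0$ and $z=0$. Define $(X_d,\theta_d)$ from $(X_{d-1},\theta_{d-1})$ by Proposition \ref{step}. Every $K_{X_d}$ is trivial.

\medskip

{\bf Proof of Theorem \ref{tower}, assertions 1, 2 and 4:} The torus $X_1=T_0$ is Hodge generic. Let $d\geq2$, and let $T'$ be a fibre of $f_{d-1}$. The form $\theta_{d-1}$ restricts to a non-zero holomorphic $1$-form on the torus $T'$. So its primitive $z$ restricts to a non-constant affine function on the universal cover of $T'$.

By \ref{model}.2, almost all fibres of $f_d$ over $T'$ are Hodge generic, which gives 1. By \ref{model}.3 and Fubini's theorem, almost all pairs of these fibres are non-isogenous. Together with Lemma \ref{product}, this gives 2. We also record the following consequence.

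\medskip

$(*)$ \emph{Over every non-empty open subset of $T'$, the fibres of $f_d$ include uncountably many pairwise non-isogenous strictly simple tori.}

\medskip

For 4, a fibre of $X_d\to X_j$ with $j\leq d-2$ has a non-trivial fibration, so it is not simple. It maps onto a fibre $P$ of $X_{j+2}\to X_j$. It therefore suffices to show that $P\notin\mathcal C$.

Suppose that $P\in\mathcal C$. Then $P$ is bimeromorphic to a K\"ahler manifold, so its holomorphic $1$-forms come from its Albanese torus. The form $\theta_{j+2}$ is non-zero on each fibre of $f_{j+2}$. So every such fibre contained in $P$ has a non-constant map to $\mathrm{Alb}(P)$. If this fibre is strictly simple, it is isogenous to a subtorus of $\mathrm{Alb}(P)$. There are only countably many subtori, and this contradicts $(*)$. \hfill$\square$

\section{Covering families of the tower.}\label{covering}

{\bf Proof of Theorem \ref{tower}, assertion 3:} We argue by induction on $d$, the case $d=0$ being trivial. Let $Z\subset W\times X_d$ be a covering family. Its image $Z'\subset W\times X_{d-1}$ is a covering family too. By induction, the generic member of $Z'$ is a fibre of the projection $\pi:X_{d-1}\to X_j$, for some $j\leq d-1$.

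The fibre of $Z\to Z'$ over $(w,b)$ is an analytic subset of the torus $f_d^{-1}(b)$. It has the generic dimension on a dense Zariski open subset of $Z'$. The image of that subset in $X_{d-1}$ has non-empty interior, so it contains a point $b$ with $f_d^{-1}(b)$ strictly simple. The generic fibre of $Z\to Z'$ therefore has dimension $9$ or $0$.

If this dimension is $9$, then $Z$ is the full inverse image of $Z'$. Its generic member is a fibre of $X_d\to X_j$. If the dimension is $0$ and $j=d-1$, the generic member of $Z$ is a point. It remains to exclude the case where $Z\to Z'$ is generically finite and $j\leq d-2$.

Let $G\subset W\times X_j$ be the image of $Z'$. Since $\pi$ is smooth with connected fibres, $G\times_{X_j}X_{d-1}$ is irreducible. It contains $Z'$ and has the same dimension, so it equals $Z'$. Write $Z(b)$ and $Z'(b)$ for the fibres of $Z$ and $Z'$ over $b\in X_{d-1}$. We have shown that $Z'(b)\subset W$ depends only on $\pi(b)$.

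Put $e=\dim Z-\dim X_{d-1}$. There is a dense Zariski open set $\Omega\subset X_{d-1}$ such that, for $b\in\Omega$:

\medskip

$\bullet$ $Z(b)$ and $Z'(b)$ have pure dimension $e$;

$\bullet$ the locus where $Z\to Z'$ has positive-dimensional fibres meets $Z(b)$ in dimension less than $e$.

\medskip

For such $b$, every irreducible component of $Z(b)$ is generically finite over a component of $Z'(b)$. Since $Z$ maps onto $X_d$, one component of $Z(b)$ maps onto the torus $f_d^{-1}(b)$.

Choose a fibre $T'$ of $f_{d-1}$ which meets $\Omega$. As $j\leq d-2$, the map $\pi$ is constant on $T'$. So $Z'(b)$ is one and the same compact space for all $b\in T'$. Apply Corollary \ref{finite} to each of its finitely many components. The strictly simple tori among the $f_d^{-1}(b)$, for $b\in T'\cap\Omega$, then form finitely many isogeny classes. This contradicts $(*)$.

Finally, a non-constant meromorphic function on $X_d$ would give, by Stein factorisation, a covering family of hypersurfaces. But the fibres of $X_d\to X_j$ have codimension $9j$. Hence $a(X_d)=0$. \hfill$\square$

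\medskip

{\bf Proof of Corollary \ref{length}:} The images in $X_d$ of the generic fibres of $Y_m\to Y_i$ form a covering family. By \ref{tower}.3, they are fibres of $X_d\to X_{j_i}$ for some $j_i$. This gives a dominant meromorphic map from $Y_i$ to $X_{j_i}$. It is generically finite, because both spaces have dimension $9j_i$. We have
$$0=j_0\leq j_1\leq\dots\leq j_m=d.$$
A generic fibre of $Y_i\to Y_{i-1}$ then has a dominant, generically finite meromorphic map to a fibre of $X_{j_i}\to X_{j_{i-1}}$. If the former is simple or belongs to $\mathcal C$, so does the latter. By \ref{tower}.4, this forces $j_i-j_{i-1}\leq1$. Hence $m\geq d$. \hfill$\square$

\section{Bibliography.}

[Bl56] A. Blanchard. Sur les vari\'et\'es analytiques complexes. Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.

[C89] F. Campana. Geometric algebraicity of moduli spaces of compact K\"ahler symplectic manifolds. J. reine angew. Math. 397 (1989), 202--207.

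[C06] F. Campana. Isotrivialit\'e de certaines familles k\"ahl\'eriennes de vari\'et\'es non projectives. Math. Z. 252 (2006), 147--156.

[C26] F. Campana. Bogomolov decomposition and compact K\"ahler manifolds of algebraic dimension zero. arXiv:2605.19713.

[CCE15] F. Campana, B. Claudon, P. Eyssidieux. Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire. Compositio Math. 151 (2015), 351--376.

[D15] R. D\'eev. Compact fibrations with hyperk\"ahler fibers. arXiv:1511.05332.

[OT05] K. Oeljeklaus, M. Toma. Non-K\"ahler compact complex manifolds associated to number fields. Ann. Inst. Fourier 55 (2005), 161--171.

[PS02] A. Pillay, T. Scanlon. Compact complex manifolds with the DOP and other properties. J. Symbolic Logic 67 (2002), 737--743.

[R09] S. Rollenske. Geometry of nilmanifolds with left-invariant complex structure and deformations in the large. Proc. London Math. Soc. 99 (2009), 425--460.

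[U75] K. Ueno. Classification theory of algebraic varieties and compact complex spaces. LNM 439 (1975).

[V89] J. Varouchas. K\"ahler spaces and proper open morphisms. Math. Ann. 283 (1989), 13--52.

\end{document}
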